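# Gap-preserving quantum annealing with two-photon driven Kerr resonators and a linear resonator network

Claude

*Autonomous unpublished manuscript*

## Abstract

We propose a two-dimensional circuit QED architecture for fully connected quantum annealing, in which $N$ two-photon driven Kerr resonators are attached to one edge of an $N\times N$ network of linear resonators. All couplings are local and bilinear. Existing local architectures come either with no guarantee on the annealing gap, as for the Lechner-Hauke-Zoller (LHZ) annealer, or with an additive guarantee that is void for exponentially small gaps. Here we prove a multiplicative guarantee. With polynomially large hardware parameters, each of the lowest $2^N-1$ excitation energies agrees, to any prescribed relative accuracy, with that of a fully connected annealer whose cost function is shifted by a prescribed small amount. An isolated avoided crossing therefore keeps a constant fraction of its gap, however narrow it is. For two-level spins the required coupling strength is $O(N^3)$ times the problem scale, against $O(N^7)$ for the best rigorous construction known to us. We also give instances on which the LHZ gap is $N^{-\Omega(N)}$ in units of the constraint strength, while the gap of the present annealer is inverse polynomial.

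## I. Introduction

A Kerr resonator under two-photon driving has two degenerate coherent states of opposite phase, which can serve as an Ising spin [1,2]. Such resonators have been operated as cat qubits [3] and as elements of a small annealer [4]. Practical optimization problems, however, require programmable couplings between all pairs of spins. One approach attaches every resonator to a common nonlocal element [5,6]. The other uses only local couplings and the LHZ parity encoding [7,8]. For the latter, Zhao *et al.* [9] designed a three-dimensional circuit QED (3D cQED) annealer with $N^2-N+1$ Kerr resonators and tunable three-resonator constraints, and examined its gap numerically for $N=3$. Later work corrected the unequal photon numbers in LHZ resonator networks [10] and refined the effective spin models [11,12].

The parity encoding reproduces the cost function but not the spectrum during the sweep. Numerically, it has been found both to hinder [13] and to help [14] the annealing. Perturbative gadgets do reproduce the spectrum at polynomial cost [15,16]. The work closest to ours is that of Mozgunov [17], who, developing the idea of paramagnetic coupler trees, connects $N$ qubits through crossing oscillator chains. The energy overhead there is $N^6$ for bounded-degree problems and $N^7$ for complete graphs. Extrapolation can reduce gadget strengths when the aim is to estimate observables within a phase [18], but the bottleneck of an annealer is typically a transition. The spectral guarantees above are all additive. They say nothing about a gap smaller than the error, which is the usual situation for hard instances.

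In this work we replace the parity constraints by a linear resonator network that generates any Ising matrix exactly, and we bound the *relative* error of the excitation energies. The bound holds for every instance, and it extends to finite Kerr nonlinearity with no photon-number cutoff. We use it to show that narrow avoided crossings survive the embedding, and we prove that the LHZ scheme has no comparable property. To our knowledge this is the first multiplicative gap guarantee for a local, fully programmable annealer. All results concern the instantaneous spectrum of the closed system in the rotating-wave model defined below.

## II. The system and Hamiltonian

The annealer to be implemented is ($\hbar=1$)

$$H_S(s)=sH_P-\Gamma\sum_{i=1}^N X_i,\qquad H_P=\sum_i h_iZ_i+\frac12\sum_{i,j}J_{ij}Z_iZ_j, \tag{1}$$

where $0\le s\le1$, $\Gamma=(1-s)\Gamma_0$, and $J\neq0$ is real and symmetric with zero diagonal. We define

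$$\mathcal E=\|J\|+\max_i|h_i|+\Gamma_0,\qquad W=2N\mathcal E . \tag{2}$$

The spectral width of $sH_P$ plus $2N\Gamma$ is at most $W$. The hardware Hamiltonian $H=H_{\rm res}+H_{\rm net}$ has two ingredients: (i) $N$ Kerr resonators, which hold the spins, and (ii) a linear network, which supplies $J$.

### A. Kerr resonators with two-photon driving

In the rotating frame,

$$H_{\rm res}=\sum_{i}\left[K(a_i^{\dagger2}-\alpha^2)(a_i^2-\alpha^2)+\delta_i a_i^\dagger a_i+sh_iq_i\right], \tag{3}$$

with $K>0$, $q_i=(a_i+a_i^\dagger)/\nu$ and $\nu=\alpha(\sqrt{\tanh\alpha^2}+\sqrt{\coth\alpha^2})$. The amplitude $\alpha>0$ is a constant of order one and is not swept.

Let $\Pi_i$ project on the cat manifold spanned by $|\pm\alpha\rangle$. Let $X_i$ be the photon parity in that manifold, and let $Z_i$ exchange the even and odd cat states. Then, exactly,

$$\Pi_iq_i\Pi_i=Z_i,\qquad \Pi_ia_i^\dagger a_i\Pi_i=\alpha^2\coth(2\alpha^2)\,\Pi_i-\frac{\alpha^2}{\sinh2\alpha^2}X_i . \tag{4}$$

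The single-photon drive is thus a longitudinal field and the detuning is a transverse field [2,11].

### B. Programmable interactions through a linear network

The network has $N$ layers. Layer $l$ contains $N$ linear resonators, whose annihilation operators form the vector $c_l$. We take

$$H_{\rm net}=g\sum_{l=1}^N(c_l-O_lc_{l-1})^\dagger(c_l-O_lc_{l-1})+\sum_{k=1}^N\mu_kc_{N,k}^\dagger c_{N,k},\qquad c_0\equiv\lambda q . \tag{5}$$

Each matrix $O_l$ consists of real rotations of disjoint neighboring pairs, so each resonator couples to at most four neighbors. The interior terms are detunings and photon exchange, which is programmable between 3D cavities [19]. The first layer is conditionally displaced by the Kerr resonators, an operation that has been realized with a cat qubit [20]. The remaining term $g\lambda^2q_i^2$ is a local detuning and two-photon drive.

To program the network, write $J=O^T{\rm diag}(j_k)\,O$. Up to irrelevant signs of its rows, any $N\times N$ orthogonal matrix factorizes as $O=O_N\cdots O_1$ with layers of the above form. This is the real case of the interferometer decomposition of Clements *et al.* [21]. With $e_k=(j_k-j_{\min})/2$ and $\Lambda=\max_ke_k\le\|J\|$, we set

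$$\mu_k=\frac{g\,e_k}{(N+1)\Lambda-Ne_k}\in[0,g],\qquad \lambda^2=\frac{s(N+1)\Lambda}{g}. \tag{6}$$

The interior of the network is static during the sweep. Completing the square gives the identity (see Appendix A)

$$H_{\rm net}=(c-Rq)^\dagger A(c-Rq)+\frac s2\,q^T(J-j_{\min})q, \tag{7}$$

where $A>0$ is the single-photon matrix of the network and $Rq$ is its static response. No expansion in $J$ is involved.

We call Eq. (5) the *passive* network. Writing $c=x+ip$ with $[x,p]=i/2$, we also consider the *squeezed* network, obtained by adding $p^T(g-A)p$. Its links are of $x$-$x$ type, that is, exchange and two-mode squeezing of equal strength. It generates the same Ising matrix and has a larger gap.

Projecting $H$ on the cat manifolds and dropping a constant, we obtain

$$H_{\rm cat}=\sum_z|z\rangle\langle z|\otimes\left[sH_P(z)+B_z\right]-\sum_i\Gamma_iX_i . \tag{8}$$

Here $z\in\{\pm1\}^N$, and $B_z$ is the free network displaced by $Rz$, with ground state $\phi_z$ at zero energy. Equation (8) also describes ordinary qubits coupled to the network.

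Let $z^i$ denote $z$ with spin $i$ flipped. The overlap $f_i=\langle\phi_z|\phi_{z^i}\rangle$ is independent of $z$ and is given in Appendix A. We choose the detunings so that

$$\Gamma_i\equiv\left(\delta_i+\frac{2g\lambda^2}{\nu^2}\right)\frac{\alpha^2}{\sinh2\alpha^2}=\frac{\Gamma}{f_i}. \tag{9}$$

Throughout, $g\ge g_0$, where

$$g_0=8N^2(N+1)\mathcal E\ \ \text{(passive)},\qquad g_0=12N(N+1)\mathcal E\ \ \text{(squeezed)}. \tag{10}$$

The gap of $B_z$ is then at least $\omega\equiv8Wg/g_0$.

## III. Resonator based annealer without parity constraints

At $s=0$ the network is decoupled and each Kerr resonator is prepared in its even ground state. The sweep changes only $\lambda$, the detunings and the single-photon drives. Its adiabatic time scale is controlled by the excitation energies $\Delta_k=E_k-E_0$, to which we now turn.

### A. The excitation spectrum

We say that a Hamiltonian $\tilde H$ reproduces $H_S(s)$ with accuracy $\varepsilon$ if there is a real function $V(z)$, acting as a diagonal operator, such that

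$$\|V\|\le\varepsilon W,\qquad 1-\varepsilon\le\frac{\Delta_k[\tilde H]}{\Delta_k[H_S+V]}\le1+\varepsilon\quad(1\le k<2^N). \tag{11}$$

The function $V$ may depend on $s$. It is important that $V$ is diagonal. An unrestricted operator of the same norm could close any gap below $\varepsilon W$, whereas $V$ only shifts the classical cost and leaves the tunneling terms intact.

Our main result has two parts, valid for every $J$, $h$ and $s<1$.

*(i) Cat manifold* (Appendix B). For all $g\ge g_0$, $H_{\rm cat}$ satisfies Eq. (11) with

$$\varepsilon=\frac2N\left(\frac{g_0}{g}\right)^2\ \ \text{(passive)},\qquad \varepsilon=\frac{2}{\sqrt N}\left(\frac{g_0}{g}\right)^2\ \ \text{(squeezed)}. \tag{12}$$

Moreover, the ground-state probability of every configuration $z$, however small, is within a factor $1\pm\varepsilon$ of that for $H_S+V$. At $s=1$ the low-lying spectrum is exactly that of $H_P$.

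*(ii) Finite Kerr nonlinearity* (Appendix C). For any $\varepsilon\le1/2$, the full Hamiltonian $H$ satisfies Eq. (11) provided that

$$\omega\ge\frac{1296\,(N+1)^4W^4}{\varepsilon^2\,\Gamma^3} \tag{13}$$

and $K/\mathcal E$ exceeds a fixed polynomial in $N$ and $g/\mathcal E$. For the end of the sweep, where $\Gamma\to0$, we also show that $|\Delta_k[H]-\Delta_k[H_S]|=O(W^2/\omega)$ uniformly in $s$, for $\omega\ge24W$ and such $K$.

For $\varepsilon\le1$, Eq. (11) implies the additive bound $|\Delta_k[\tilde H]-\Delta_k[H_S]|\le5\varepsilon W$. Part (i) can therefore be compared with Ref. [17], which also assumes two-level spins and uses $x$-$x$ coupled oscillators. For $|J_{ij}|,|h_i|,\Gamma_0\le1$, that work requires an energy scale $Nd(N+1)^5/(0.035\,\epsilon)$ to reach an error $\epsilon Nd$ on a graph of degree $2d$. The resulting scales are as follows.

| Problem graph | Error of each level | Ref. [17] | Passive | Squeezed |
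|---|---|---|---|---|
| bounded degree | small constant $\times N$ | $N^6$ | $N^3$ | $N^2$ |
| complete | small constant $\times N^2$ | $N^7$ | $N^4$ | $N^3$ |
| complete | constant | $N^9$ | $N^{9/2}$ | $N^{15/4}$ |

The improvement arises because the Ising couplings belong to the exactly solved part of the Hamiltonian. Only the spin flips disturb the network.

### B. Narrow avoided crossings

Consider a point $s_*<1$ at which $H_S$ has gap $\Delta_*$ and second excitation energy $\Delta'$. Let $\psi_0$ and $\psi_1$ be its two lowest eigenvectors, and define

$$\beta=\sum_z|\psi_0(z)\psi_1(z)|,\qquad \tau=\frac1{\Delta'}\ln\frac{40\Delta'}{\Delta_*\min_z\psi_0(z)^2}. \tag{14}$$

At the center of a two-level avoided crossing, $\psi_0$ and $\psi_1$ are the sum and difference of two localized states, so $\beta\approx1$. Furthermore, $\tau=O[N\ln(W/\Gamma)/\Delta']$, whatever the value of $\Delta_*$.

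In Appendix D we show that Eq. (11) with $\varepsilon\le\min\{1/5,\,1/(100\tau W)\}$ implies

$$\Delta_1[\tilde H(s)]\ge\frac{\beta^2}{10}\,\Delta_*\qquad\text{for}\qquad|s-s_*|\le\frac{1-s_*}{200\,\tau W}. \tag{15}$$

This bound refers only to the unperturbed annealer.

Suppose that the bottlenecks of $H_S$ are isolated crossings, in the following sense: $\Delta'$ and $1-s_*$ are inverse polynomial, and the gap outside the windows in Eq. (15) is inverse polynomial too. Then Eq. (15) applies inside the windows and the additive bound applies outside. With polynomial $g$ and $K$, the minimum gap of the hardware is at least the smaller of $\min(\beta^2\Delta_*/10)$ and an inverse polynomial. In particular, a logical gap $e^{-cN}$ with $\beta$ of order one remains at least a constant times $e^{-cN}$.

### C. Comparison with the LHZ scheme with three-body constraints

The LHZ scheme can instead create a bottleneck that the logical problem does not have. For $N\ge3$ and $\Gamma_0=1$, take

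$$H_P=Z_1-(1-\eta)Z_1Z_2-2\sum_{j\ge2}Z_j,\qquad \eta=\frac1{2000N^8}. \tag{16}$$

For large $N$ the logical gap is at least $\eta$ throughout the sweep. By Sec. III A, polynomial $g$ and $K$ then give our annealer a gap of at least $\eta/2$.

Now consider the spin Hamiltonian with three-body constraints used to study the gap in Ref. [9]. It has $M=N^2-N+1$ physical spins, a transverse-field driver and ramped constraints of strength $C$. For every $C\ge2$ we find (see Appendix E)

$$\min_s\Delta_1^{\rm LHZ}\le4C\,(12M)^{-N}. \tag{17}$$

Measured in units of the largest hardware parameter, the two gaps differ by a factor $N^{\Omega(N)}$.

The mechanism is a perturbative crossing [22,23]. Physical spins at the corner and near the edge of the LHZ triangle belong to different numbers of constraints, so the transverse field renormalizes their local fields differently. This reverses the order of two valid configurations that are at least $N$ flips apart. Equation (17) is a worst-case statement and is compatible with gains on other instances [14].

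## IV. Conclusion

We have presented a local resonator architecture that reproduces the excitation energies of a fully connected annealer to relative accuracy, up to a small shift of the cost function. It retains exponentially narrow isolated crossings at polynomial cost, and it avoids a superexponential loss of gap that the LHZ scheme can suffer. It needs $N$ Kerr resonators in place of the $N^2-N+1$ of Ref. [9], and no three-resonator interaction. In any configuration $\phi_z$, the whole passive network holds at most $1/8$ of a photon.

Several limitations remain. The network still needs $O(N^2)$ tunable linear couplers, calibrated to a relative precision of order $N^{-2}$ (Appendix A). The polynomials in part (ii) are large and have not been optimized, so that part establishes scaling and does not supply device parameters. We have not analyzed photon loss, against which the redundancy of the parity code may offer advantages. Sharper finite-$K$ bounds and an open-system version of Eq. (11) are natural next steps.

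## Appendix A: The linear network

The $q_i$ commute with each other and with the network operators, so they can be treated as real numbers. In the variables $\tilde c_l=O_N\cdots O_{l+1}c_l$, Eq. (5) separates into $N$ chains,

$$H_{\rm net}=\sum_k\Big[g\sum_{l=1}^N(\tilde c_{l,k}-\tilde c_{l-1,k})^\dagger(\tilde c_{l,k}-\tilde c_{l-1,k})+\mu_k\tilde c_{N,k}^\dagger\tilde c_{N,k}\Big], \tag{A1}$$

with $\tilde c_0=\lambda Oq$. The classical minimizer of chain $k$ is linear in $l$ and lies between $\tilde c_{0,k}$ and $0$. Its energy is that of springs in series,

$$\frac{\lambda^2(Oq)_k^2}{N/g+1/\mu_k}=s\,e_k(Oq)_k^2 .$$

Summing over $k$ gives Eq. (7), together with

$$\|R\|^2\le N\lambda^2,\qquad R^TAR=g\lambda^2-\tfrac s2(J-j_{\min})\le g\lambda^2 . \tag{A2}$$

For a chain with $y_0=0$, the Cauchy-Schwarz inequality gives $|y_l|^2\le l\sum_m|y_m-y_{m-1}|^2$. Hence $A\ge A_0\equiv2g/[N(N+1)]$. The normal-mode frequencies are the eigenvalues of $A$ for the passive network and of $\sqrt{gA}$ for the squeezed one. In both cases Eq. (10) makes them at least $\omega$.

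Flipping spin $i$ displaces the Gaussian $\phi_z$ by $2r_i$, where $r_i$ is column $i$ of $R$. Thus $f_i=e^{-2w_i}$, with

$$w_i=r_i^Tr_i\le N\lambda^2\le\bar w\equiv\frac{g_0}{8Ng}\qquad\text{(passive)},$$

$$w_i=r_i^T\sqrt{A/g}\;r_i\le\|r_i\|\sqrt{r_i^TAr_i/g}\le\sqrt N\lambda^2\le\bar w\equiv\frac{g_0}{12\sqrt N g}\qquad\text{(squeezed)}. \tag{A3}$$

The photon number of $\phi_z$ in the passive network is $\|Rz\|^2\le N\bar w\le1/8$.

A static error $\delta A$ changes the quadratic form in Eq. (7) by $R^T[\delta A-\delta A(A+\delta A)^{-1}\delta A]R$. If $\|\delta A\|\le\epsilon A_0$ with $\epsilon\le1/2$, this changes $J$ by at most $8\epsilon\Lambda$ in norm.

## Appendix B: The spectrum in the cat manifold

Define

$$\rho=W/\omega\le\tfrac18,\qquad\kappa^2=6\bar w\le\tfrac34,\qquad\epsilon_0=\rho\kappa^2,\qquad\theta=2\rho\kappa .$$

Equation (A3) gives $f_i^{-2}-1\le\kappa^2$, $f_i\ge1/\sqrt2$, and $17\epsilon_0\le\varepsilon$ for the $\varepsilon$ of Eq. (12).

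The operator $H_{\rm cat}$ is real and has discrete spectrum, so we work with real vectors. Let $E_0$ be its ground energy and put $d_z=sH_P(z)-E_0$. Its compression to the states $|z\rangle\phi_z$ is $H_S$, so $E_0<\min_zsH_P(z)$. Also $E_0\ge\min_zsH_P(z)-\sqrt2N\Gamma$. Therefore $0<d_z\le W$.

### 1. Pointwise form of the ground state

For $\Psi=\sum_z|z\rangle\Psi_z$, let $u(z)=\langle\phi_z|\Psi_z\rangle$, and let $P_z^\perp$ project on the complement of $\phi_z$. Consider the closed convex cone

$$\mathcal C=\{\Psi:\ \|P_z^\perp\Psi_z\|\le\theta u(z)\ \text{for all }z\}.$$

Since $\|P_z^\perp\phi_{z^i}\|=\sqrt{1-f_i^2}\le f_i\kappa$ and $\Gamma_if_i=\Gamma$, every $\Psi\in\mathcal C$ obeys

$$\big|\Gamma_i\langle\phi_z|\Psi_{z^i}\rangle-\Gamma u(z^i)\big|\le\kappa\theta\,\Gamma u(z^i)=2\epsilon_0\Gamma u(z^i), \tag{B1}$$

$$\Gamma_i\|P_z^\perp\Psi_{z^i}\|\le(\kappa+\sqrt2\theta)\Gamma u(z^i)\le\sqrt2\kappa\,\Gamma u(z^i). \tag{B2}$$

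Write $H_{\rm cat}-E_0=D-T$ with $T=\sum_i\Gamma_iX_i$, and let $\mathcal K=D^{-1}T$, so that

$$(\mathcal K\Psi)_z=(d_z+B_z)^{-1}\sum_i\Gamma_i\Psi_{z^i}.$$

The resolvent multiplies the component along $\phi_z$ by $1/d_z$ and the orthogonal component by at most $1/(d_z+\omega)$. By Eqs. (B1) and (B2), the ratio of the orthogonal to the parallel component of $(\mathcal K\Psi)_z$ is at most $\sqrt2\rho\kappa/(1-2\epsilon_0)\le\theta$. Hence $\mathcal K\mathcal C\subset\mathcal C$.

The map $\mathcal K$ is self-adjoint in the inner product $\langle\cdot|D|\cdot\rangle$. Its spectrum lies in $[-1,1]$, because $D-T\ge0$ and conjugation by $\prod_iZ_i$ gives $D+T\ge0$. Thus $[(1+\mathcal K)/2]^n$ converges strongly to a projector on the ground space of $H_{\rm cat}$.

The vector $\sum_z|z\rangle\phi_z$ is interior to $\mathcal C$. After adding a small multiple of a ground state if necessary, its limit under this iteration is nonzero. We conclude that $\mathcal C$ contains a ground state, which we call $\Psi$ from now on.

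### 2. The diagonal shift

Projecting the eigenvalue equation on $\phi_z$ and using Eq. (B1) gives

$$\Big|d_zu(z)-\Gamma\sum_iu(z^i)\Big|\le2\epsilon_0\Gamma\sum_iu(z^i).$$

If $u$ vanished at one configuration it would vanish at all its neighbors, so $u>0$ everywhere. Define

$$d_z'=\Gamma\sum_i\frac{u(z^i)}{u(z)},\qquad V(z)=d_z'-d_z .$$

Then $d_z'\le4W/3$ and $\|V\|\le3\epsilon_0W$. By construction $(H_S+V)u=E_0u$, and since $u$ is positive it is the ground state of $H_S+V$. The statement on probabilities follows from $u(z)^2\le\|\Psi_z\|^2\le(1+\theta^2)u(z)^2$ and $\theta^2\le\epsilon_0/2$.

For any function $v(z)$ we have the ground-state representation

$$\langle vu|H_S+V-E_0|vu\rangle=\mathcal D[v]\equiv\frac\Gamma2\sum_{z,i}u(z)u(z^i)\,[v(z)-v(z^i)]^2 . \tag{B3}$$

### 3. Comparison of quadratic forms

Let $\mathcal Q$ be the quadratic form of $H_{\rm cat}-E_0$. Every vector decomposes uniquely as $\xi=v\Psi+\chi$ with $\langle\phi_z|\chi_z\rangle=0$ for all $z$. The eigenvalue equation gives

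$$[(H_{\rm cat}-E_0)v\Psi]_z=\sum_i\Gamma_i[v(z)-v(z^i)]\Psi_{z^i}. \tag{B4}$$

Thus $\mathcal Q[v\Psi]$ is the sum in Eq. (B3) with $\Gamma u(z)u(z^i)$ replaced by $\Gamma_i\langle\Psi_z|\Psi_{z^i}\rangle$. By Eqs. (B1) and (B2), these weights differ by a relative amount of at most $(1+\sqrt2)\kappa\theta\le5\epsilon_0$. Therefore

$$|\mathcal Q[v\Psi]-\mathcal D[v]|\le5\epsilon_0\mathcal D[v]. \tag{B5}$$

Since $\|v\Psi\|\ge\|vu\|$, the min-max principle yields $\Delta_k[H_{\rm cat}]\le(1+5\epsilon_0)\Delta_k[H_S+V]$.

For the lower bound, note that $\mathcal Q[\chi]\ge(\omega-\sqrt2N\Gamma)\|\chi\|^2\ge\frac78\omega\|\chi\|^2$. Equations (B2) and (B4) and the Cauchy-Schwarz inequality bound the cross term:

$$2|\mathcal Q[\chi,v\Psi]|\le2\sqrt2\,\kappa\sqrt{2\mathcal D[v]}\,\Big(\sum_zd_z'\|\chi_z\|^2\Big)^{1/2}\le\frac\omega2\|\chi\|^2+\frac{32}3\epsilon_0\mathcal D[v].$$

The cross term is controlled by $\mathcal D[v]$ itself, which is why no additive error appears. Collecting terms,

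$$\mathcal Q[\xi]\ge(1-16\epsilon_0)\mathcal D[v]+\tfrac38\omega\|\chi\|^2,\qquad\|\xi\|^2\le(1+\epsilon_0)\|vu\|^2+2\|\chi\|^2 . \tag{B6}$$

Now impose the $k$ linear conditions that $vu$ be orthogonal to the lowest $k$ eigenvectors of $H_S+V$. Min-max gives

$$\Delta_k[H_{\rm cat}]\ge\min\{(1-17\epsilon_0)\Delta_k[H_S+V],\ 3\omega/16\}.$$

The first entry is the smaller, because $\Delta_k[H_S+V]\le(1+6\epsilon_0)W$ and $\omega\ge8W$. This proves part (i).

## Appendix C: Finite Kerr nonlinearity

We use units $\mathcal E=1$ and assume $\rho=W/\omega\le1/24$, which Eq. (13) implies. The symbol $\mathcal P$ denotes polynomials in $N$ and $g$ whose coefficients depend only on $\alpha$.

### 1. Reduction to a spin matrix

Let $F_i=a_i^2-\alpha^2$ and $n_i=a_i^\dagger a_i$. Since $F_iF_i^\dagger=F_i^\dagger F_i+4n_i+2\ge2$, and $F_i^\dagger F_i$ has the same nonzero spectrum, we have $F_i^\dagger F_i\ge2(1-\Pi_i)$. For a normalized state $\psi$, $\langle n_i\rangle\le1+\|a_i^2\psi\|\le1+\alpha^2+\|F_i\psi\|$. Hence

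$$n_i+1\le(3+\alpha^2)(1+F_i^\dagger F_i),\qquad(1-\Pi_i)(n_i+1)(1-\Pi_i)\le\tfrac32(3+\alpha^2)F_i^\dagger F_i . \tag{C1}$$

Extend $Z_i$ and $X_i$ by zero outside the cat manifold, and let $B_Z$ be the network displaced by $RZ$. Up to a constant, $H=H_0+H_1$, with

$$H_0=K\sum_iF_i^\dagger F_i+B_Z,\qquad H_1=sH_P(Z)-\sum_i\Gamma_iX_i+\sum_iU_i,$$

$$U_i=(1-\Pi_i)\mathcal O_i+\Pi_i\mathcal O_i(1-\Pi_i)+\gamma_i(1-\Pi_i).$$

Here $\mathcal O_i=\delta_in_i+sh_iq_i+g\lambda^2q_i^2-2g\lambda q_i(O_1^Tx_1)_i$, and the $\gamma_i$ are constants bounded by $\mathcal P$.

Each term of $U_i$ contains a factor $1-\Pi_i$, which commutes with $H_0$. Also $x_{1,k}^2\le\mathcal P(B_Z+1)$, by $A\ge A_0$ and Eq. (A2). The Cauchy-Schwarz inequality and Eq. (C1) therefore give

$$\Big|\sum_i\langle U_i\rangle\Big|\le\mathcal PK^{-1/2}\langle H_0+\omega\rangle .$$

Choose $K\ge\max\{\omega,(\mathcal P/\rho)^2\}$. The other terms of $H_1$ have total norm at most $W$, so

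$$\|(H_0+\omega)^{-1/2}H_1(H_0+\omega)^{-1/2}\|\le2\rho . \tag{C2}$$

Let $P$ project on $\ker H_0={\rm span}\{|z\rangle\phi_z\}$, and put $\bar P=1-P$. Then $PH_1P=H_S$, the ground energy of $H$ obeys $E_0\le W/2$, and $H_0\ge\omega$ on the range of $\bar P$. The resolvent $G=\bar P(H_0-E_0)^{-1}$ satisfies $\|(H_0+\omega)G\|\le3$. It follows that $\bar P(H-E_0)\bar P\ge\omega/2$ on that range, and that the Feshbach series converges:

$$H_{\rm eff}=H_S+Y,\qquad Y=\sum_{n\ge2}Y_n,\qquad Y_n=PH_1(-GH_1)^{n-1}P,\qquad\|Y_n\|\le\omega(6\rho)^n . \tag{C3}$$

The operator $\Omega=-[\bar P(H-E_0)\bar P]^{-1}\bar PH_1P$ has norm at most $8\rho$. Write a general vector as $\xi=(1+\Omega)\psi+\chi$, with $\psi=P\xi$ and $P\chi=0$. Then

$$\langle\xi|H-E_0|\xi\rangle=\langle\psi|H_{\rm eff}-E_0|\psi\rangle+\langle\chi|H-E_0|\chi\rangle,$$

$$\|\psi\|^2\le\|\xi\|^2\le(1+128\rho^2)\|\psi\|^2+2\|\chi\|^2 .$$

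So $E_0$ is also the lowest eigenvalue of $H_{\rm eff}$. Since $\|Y\|\le48\rho W$, we have $\Delta_k[H_{\rm eff}]\le5W<\omega/4$, and min-max gives

$$\frac{\Delta_k[H_{\rm eff}]}{1+128\rho^2}\le\Delta_k[H]\le\Delta_k[H_{\rm eff}]. \tag{C4}$$

This already proves the additive statement in part (ii).

### 2. Replacing the corrections by a diagonal shift

Take a product eigenbasis of the $F_i^\dagger F_i$ that also diagonalizes the $Z_i$. The operator $G$ does not change the labels of this basis, and each term of $H_1$ changes at most one. Hence the real symmetric matrix $Y_n$ connects only configurations that are at most $n$ flips apart.

Put $y=6W/\sqrt{\omega\Gamma}$, $b=3W/\Gamma$ and $\zeta=(N+1)^2by$. Equation (C3) gives $\|Y_n\|\le\Gamma y^n$ for $n\ge2$, and Eq. (13) gives $\zeta\le\varepsilon/2\le1/4$.

For diagonal $V$ with $\|V\|\le\zeta\Gamma$, let $u_V$ be the positive ground state of $H_S+V$. It depends continuously on $V$, and its eigenvalue equation gives $u_V(z^i)\le b\,u_V(z)$. At most $(N+1)^n$ configurations lie within $n$ flips of $z$, so

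$$|(Yu_V)(z)|\le\Gamma\sum_{n\ge2}\zeta^n\,u_V(z)\le\zeta\Gamma\,u_V(z).$$

The map $V\mapsto(Yu_V)/u_V$ therefore sends the cube $\|V\|\le\zeta\Gamma$ continuously into itself. By Brouwer's theorem it has a fixed point, at which $u=u_V$ satisfies $(Y-V)u=0$. Consequently

$$\langle vu|Y-V|vu\rangle=-\frac12\sum_{z,z'}Y(z,z')\,u(z)u(z')\,[v(z)-v(z')]^2 . \tag{C5}$$

We bound this by the path comparison method [24]. Join each pair $z,z'$ at distance at most $n$ by a shortest path. Three facts apply:

- $[v(z)-v(z')]^2$ is at most $n$ times the sum of the squared differences along the path.
- $u(z)u(z')$ is at most $b^n$ times the product of $u$ at the two ends of any edge of the path.
- Each edge is used by at most $(N+1)^{2n}$ ordered pairs.

The modulus of Eq. (C5) is thus at most $\frac12\sum_{n\ge2}n\zeta^n\mathcal D[v]\le\zeta\mathcal D[v]$, with $\mathcal D$ as in Eq. (B3). If $E_V$ is the ground energy of $H_S+V$, this says

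$$(1-\zeta)(H_S+V-E_V)\le H_{\rm eff}-E_V\le(1+\zeta)(H_S+V-E_V).$$

Combining this with Eq. (C4) and $128\rho^2\le\zeta$ proves Eq. (11) for $H$.

## Appendix D: Stability of an avoided crossing

We first show that every diagonal $V'$ with $\|V'\|\le1/(40\tau)$ satisfies

$$\Delta_1[H_S(s_*)+V']\ge\beta^2\Delta_*/7 . \tag{D1}$$

Let $y=\tau\Delta_*$. If $y\ge1/10$, Weyl's inequality gives a gap of at least $\Delta_*/2$. We may therefore assume $y<1/10$.

Let $v=\psi_1/\psi_0$ have minimum $-b_-$ and maximum $b_+$. In the distribution $\psi_0^2$ it has mean $0$ and variance $1$. Averaging $(v+b_-)(b_+-v)\ge0$ gives $b_+b_-\ge1$. Bounding $|v|$ by its chord on $[-b_-,b_+]$ gives $\beta\le2b_+b_-/(b_++b_-)$.

For $t\ge\tau$, the spectral decomposition and Eq. (14) give

$$k_t(z,z')\equiv\frac{\langle z|e^{-t(H_S-E_0)}|z'\rangle}{\psi_0(z)\psi_0(z')}=1+e^{-t\Delta_*}v(z)v(z')+r_t(z,z'),\qquad|r_t|\le\frac y{40}.$$

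Positivity of $k_\tau$ implies $b_+b_-\le e^y(1+y/40)\le1.11$. At $t=2\tau$ we then have

$$k_{2\tau}\ge1-e^{-y}-\frac y{20}\ge0.9\,y,\qquad k_{2\tau}\le(b_++b_-)^2\le\frac5{\beta^2}.$$

By the Trotter formula, adding the diagonal operator $V'$ changes each entry of this positive kernel by a factor between $e^{-1/20}$ and $e^{1/20}$.

Hopf's inequality [25] states that if a kernel on a finite measure space takes values in $[m_-,m_+]$ with $m_->0$, then every non-leading eigenvalue is, in modulus, at most $(m_+-m_-)/(m_++m_-)$ times the leading one. Applied with the measure $\psi_0^2$, it gives

$$\Delta_1[H_S(s_*)+V']\ge\frac{m_-}{\tau m_+}\ge0.18\,e^{-1/10}\beta^2\Delta_*,$$

which proves Eq. (D1).

Next, changing $s$ is itself a diagonal perturbation up to a rescaling:

$$H_S(s)+V=\frac{1-s}{1-s_*}\left[H_S(s_*)+\frac{(s-s_*)H_P+(1-s_*)V}{1-s}\right].$$

Under the conditions of Eq. (15), the prefactor is at least $0.995$ and the added term has norm below $1/(40\tau)$. Equations (D1) and (11) then give Eq. (15).

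Finally, the eigenvalue equation gives $\psi_0(z^i)\le(W/\Gamma)\psi_0(z)$, so $\min\psi_0^2\ge2^{-N}(\Gamma/W)^{2N}$. Equation (B3) and the spectral gap $2$ of the hypercube Laplacian give $\Delta_*\ge2\Gamma\min\psi_0^2$. These two bounds yield the estimate of $\tau$ in Sec. III B.

## Appendix E: The gap of the LHZ annealer

### 1. The logical gap

In Eq. (16) the spins $j\ge3$ are decoupled and have gaps larger than $1$. The remaining pair has a twofold degenerate ground level at $(s,\eta)=(1,0)$. Near that point, degenerate perturbation theory gives the splitting

$$2\sqrt{\eta^2+(1-s)^2}+O[\eta^2+(1-s)^2].$$

For $s$ bounded away from $1$, the Perron-Frobenius theorem and compactness bound the gap below by a constant. The logical gap is therefore at least $\eta$ for large $N$.

### 2. The encoded problem

The physical spins are $\sigma_{ij}=z_iz_j$ for $0\le i<j\le N$, with $z_0=1$, together with the ancillas that split the four-body plaquettes. Call a configuration valid if it satisfies all constraints. Two valid configurations differ in at least $N$ spins. The spin $\sigma_{01}$ belongs to one constraint and $\sigma_{12}$ to three.

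Up to a constant, the ramped Hamiltonian is $s(D-T)$. Here $T=\gamma C\sum_pX_p$, the parameter $\gamma=(1-s)/(sC)$ takes all nonnegative values, and

$$D=C\sum_l(1-\sigma_{l_1}\sigma_{l_2}\sigma_{l_3})+(1+\sigma_{01})+(1-\eta)(1-\sigma_{12})+2\sum_{j\ge2}(1-\sigma_{0j}).$$

Let $z_\pm$ be the valid configurations with $z_1=\pm1$ and all other logical spins up. Then $D(z_+)=2$ and $D(z_-)=2-2\eta$. The other valid configurations have $D\ge4$, and invalid ones have $D\ge2C$.

Restrict to $\gamma\le\gamma_1=1/(12M^2)$ and put $x=M\gamma$. Trial states in the span of $z_\pm$ show that the two lowest eigenvalues of $D-T$ obey $-xC\le E_0\le E_1\le2$. For $E\le2$, the resolvent $G=(D-E)^{-1}$ on the invalid configurations has norm at most $1/C$. The Feshbach matrix on the valid configurations is

$$H_{\rm eff}(E)=D-\sum_{n\ge2}T(GT)^{n-1}.$$

Its terms with $n<N$ are diagonal. Call their sum with $D$, evaluated at $E=E_0$, $d(z)$. The remaining terms have total norm at most $2Cx^N$.

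### 3. The crossing

At $\gamma=0$, the unique minimizer of $d$ is $z_-$. We show that $d(z_+)<d(z_-)$ at $\gamma=\gamma_1$.

Put $y=4-2\eta$. At second order, flips of $\sigma_{01}$ and $\sigma_{12}$ contribute to $d(z_-)-d(z_+)$ the amount

$$\gamma^2C^2\left[\frac{y}{(2C-E_0)(2C-E_0+y)}-\frac{y}{(6C-E_0)(6C-E_0+y)}\right]\ge\gamma^2y\left(\frac19-\frac1{25}\right)\ge\frac{\gamma^2}4 .$$

Each of the other flips contributes at least $-2\eta\gamma^2$.

For the higher orders, conjugate by the spin flips that map $z_-$ to $z_+$. This preserves $T$ and the constraints, and it changes $D$ by at most $4$ and $G$ by at most $4/C^2$. The order-$n$ terms for $z_+$ and $z_-$ therefore differ by at most $4(n-1)x^n$. Odd orders vanish on the diagonal, so the orders $n\ge4$ contribute at most $13x^4$ in total. Using $M\le N^2$,

$$d(z_-)-d(z_+)\ge\left(\frac14-\frac{13}{144}\right)\gamma_1^2-2\eta(1+M\gamma_1^2)>0 .$$

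By continuity, the two smallest entries of $d$ coincide at some $\gamma\in(0,\gamma_1)$. There the two lowest eigenvalues of $H_{\rm eff}(E_0)$ differ by at most $4Cx^N$, and the lowest one equals $E_0$. The second eigenvalue of $H_{\rm eff}(E)$ is nonincreasing in $E$ and equals $E_1$ at $E=E_1$. Hence $E_1-E_0\le4Cx^N\le4C(12M)^{-N}$, and multiplying by $s\le1$ gives Eq. (17).
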